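\documentstyle[twocolumn,prl,aps]{revtex}

\begin{document}
\wideabs{
\title{Dipolar Fermi gases in cigar-shaped traps - BCS pairing at arbitrary radial confinement}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the weak-coupling exponent of the BCS critical temperature of a
polarized dipolar Fermi gas in an elongated harmonic trap, for radial
frequencies ranging from the bulk critical temperature up to the Fermi scale.
There is no critical radial frequency. Confinement raises the exponent by at
most the factor $12/\pi^2$, and this bound is attained to within $0.2\%$ in
tight traps. The onset of the suppression is solved by a mapping onto the
two-dimensional hydrogen atom. As a consequence we obtain the critical aspect
ratio, and find that the particle number needed for pairing in a cigar is as
small as the power $4/\pi^2$ of that needed in a trap of fixed shape.
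\end{abstract}
}

\section{Introduction}

Degenerate gases of fermionic polar molecules are now available \cite{exp},
and their superfluidity is one of the main goals of the field
\cite{review,shi}. Dipoles polarized along $z$ attract each other head to
tail, so a single fermionic component is enough for Cooper pairing. In a
homogeneous gas of density $n_0$ and Fermi energy $\varepsilon_F$ the critical
temperature is \cite{bulk}
\begin{equation}
T_0\sim\varepsilon_Fe^{-1/\lambda},\qquad
\lambda=\frac{12n_0d^2}{\pi\varepsilon_F},
\label{T0}
\end{equation}
where $d$ is the dipole moment. Later work added the exchange field and
short-range effects \cite{zhao}, and treated single-mode layers \cite{layer}.

Less is known about the trap geometry. Baranov {\it et al.} \cite{source}
gave the small shift of the critical temperature $T_c$ in a shallow trap, and
found that an axial frequency $\hbar\omega_z\sim T_0$ destroys the pairing.
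Since the radial frequency $\omega_\rho$ also lowers $T_c$, they anticipated a
critical value $l_c$ of the aspect ratio $l=(\omega_\rho/\omega_z)^{1/2}$.
Baranov, Dobrek and Lewenstein \cite{bdl} then computed the critical dipole
strength numerically, in a $p$-wave model with trap frequencies of the order
of $T_0$. To our knowledge, $T_c$ has not been determined in the wide range
$T_0\ll\hbar\omega_\rho\ll\varepsilon_F$, where the shallow-trap expansion
fails.

In this paper we solve this problem with logarithmic accuracy, keeping all
partial waves. Let $n_0$ and $\varepsilon_F$ refer to the trap center, and put
\[
x=\lambda\ln(\varepsilon_F/\hbar\omega_\rho).
\]
For $\omega_z=0$ and $\lambda\to0$ at fixed $x>0$ we find
\begin{equation}
T_c=\varepsilon_F\exp\left\{-\frac{Y(x)+o(1)}{\lambda}\right\}.
\label{main}
\end{equation}
The universal function $Y$ is given by Eq.~(\ref{Yformula}). It is
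non-increasing, equals $1$ for $x\geq1$, and satisfies
\begin{eqnarray}
&&1\leq Y(x)\leq12/\pi^2=1.2158\ldots,\label{r1}\\
&&Y(0^+)>1.214,\label{r2}\\
&&Y(x)-1\simeq\frac{\sqrt{(1-x)/2}}{1-J_0(\pi)}\quad(x\to1^-),\label{r3}
\end{eqnarray}
where $J_0$ is the Bessel function. For $0<\omega_z\leq\omega_\rho$ pairing
requires $\lambda\ln(\varepsilon_F/\hbar\omega_z)>Y(x)$, which fixes $l_c$.

Section \ref{sec:system} introduces the system and the properties of the
pairing interaction that we need. In section \ref{sec:guide} we derive the
gap equation for a waveguide and establish Eqs.~(\ref{main})--(\ref{r3}).
Section \ref{sec:aspect} adds the axial confinement. In section
\ref{sec:physical} we discuss the range of validity, and section
\ref{sec:conclusions} concludes.

\section{Dipolar Fermi gases}
\label{sec:system}

\subsection{Physical system}

We consider identical fermions of mass $m$ in the potential
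$m(\omega_\rho^2\rho^2+\omega_z^2z^2)/2$. In momentum space their interaction
is
\[
V({\bf q})=4\pi d^2\left(q_z^2/q^2-1/3\right).
\]
As in Refs.~\cite{bulk,source,bdl}, the gas is far from scattering resonances
and short-range forces are negligible. The critical temperature is the highest
$T$ at which the linearized gap equation $\Delta=-VK\Delta$ has a solution.
The kernel $K$ is diagonal in pairs of single-particle states,
\begin{equation}
K(\xi_1,\xi_2)=\frac{\tanh(\xi_1/2T)+\tanh(\xi_2/2T)}{2(\xi_1+\xi_2)},
\label{K}
\end{equation}
with energies $\xi_i$ counted from the chemical potential $\mu$. Equivalently,
the normal state is unstable when
$\langle\alpha,(K^{-1}+V)\alpha\rangle<0$ for some antisymmetric pair function
$\alpha$.

\subsection{Why are cigar-shaped traps special?}
\label{sec:why}

The order parameter is odd in $k_z$. Axial confinement reverses $k_z$ along
every trajectory and so breaks pairs, whereas radial confinement conserves
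$k_z$. This is the mechanism of Anderson's theorem \cite{anderson}, which
Fomin applied to the polar phase of $^3$He \cite{fomin}.

Let $\omega_z=0$, and let the transverse potential be arbitrary, with real
modes $|\nu\rangle$ and Fermi points $\pm k_\nu$. The amplitude for scattering
a pair from mode $\nu$ to mode $\nu'$ with axial momentum transfer $q_z$ is
\[
V_{\nu\nu'}(q_z)=\int\frac{d^2q_\perp}{(2\pi)^2}
|\langle\nu'|e^{i{\bf q}_\perp\cdot\vec\rho}|\nu\rangle|^2V({\bf q}).
\]
It increases strictly with $|q_z|$, because $V({\bf q})$ does. Take
$\alpha={\rm sgn}(k)K(\xi,\xi)$ on the pairs $(\nu,k;\nu,-k)$ near the Fermi
points. As $T\to0$ the term with $K^{-1}$ grows as $\ln(1/T)$, while the term
with $V$ grows as $\ln^2(1/T)$, with a coefficient proportional to
\[
\sum_{\nu,\nu'}
\frac{V_{\nu\nu'}(k_\nu-k_{\nu'})-V_{\nu\nu'}(k_\nu+k_{\nu'})}
{k_\nu k_{\nu'}}<0 .
\]
Hence the gap equation gives $T_c>0$ for every radial confinement. The
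question is how large $T_c$ is.

\subsection{Spatially homogeneous gas}

On the Fermi sphere the attraction is $gA$, where
$g=6\pi n_0d^2/\varepsilon_F$. The operator $A$ acts on odd functions of the
unit vector ${\bf n}$, with measure $d{\bf n}/4\pi$ and kernel
\[
A({\bf n},{\bf n}')=\frac13-\frac{(n_z-n_z')^2}{|{\bf n}-{\bf n}'|^2}.
\]
It conserves the azimuthal quantum number $M$. The azimuthal average of the
last fraction is $|n_z-n_z'|/2$. Thus for $M=0$ and $n_z>0$
\begin{equation}
(Af)(n_z)=\frac12\int_0^1\min(n_z,n_z')f(n_z')\,dn_z' .
\label{A0}
\end{equation}
The eigenvalues are $\kappa/(2s+1)^2$, $s=0,1,\ldots$, with $\kappa=2/\pi^2$.
The leading eigenfunction is $\phi(n_z)=\sqrt2\sin(\pi n_z/2)$ \cite{bulk},
and $\lambda=\kappa g$.

We also need the rest of the spectrum. The kernel equals $-\frac23P_2$ of the
direction cosine of ${\bf n}-{\bf n}'$, where $P_j$ denotes a Legendre
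polynomial. The vectors ${\bf n}\pm{\bf n}'$ are orthogonal and isotropically
distributed, so on odd functions
\[
{\rm Tr}A^2=\frac12\cdot\frac49\cdot\frac15\,[1-P_2(0)]=\frac1{15}.
\]
The sector $M=0$ contributes $\kappa^2\pi^4/96=1/24$. This leaves $1/40$ for
the eigenvalues with $M\neq0$, which come in pairs $\pm M$.

Equation (\ref{A0}) gives the expectation value $1/5$ in the state $n_z$. The
expectation values in the three states $n_i$ add up to zero, since the kernel
averages to zero over rotations. Each of the sectors $M=\pm1$ therefore has an
eigenvalue $\leq-1/10$. At most $1/40-2/100=1/200$ then remains for the
positive eigenvalues with $M\neq0$. Since also $\kappa/9<1/20$, we conclude
that
\begin{equation}
-1/\sqrt{80}\leq A\leq1/20\quad\mbox{on functions orthogonal to }\phi .
\label{gap}
\end{equation}

\section{BCS pairing in a harmonic waveguide}
\label{sec:guide}

\subsection{The gap equation}

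We set $\omega_z=0$ and consider pairs with zero total axial momentum. We write
the order parameter in the Wigner form $\Delta(\vec\rho,{\bf k})$, where
$\vec\rho$ is the center of the pair and ${\bf k}$ its relative momentum. As in
Ref.~\cite{bdl}, it is taken to be invariant under rotations about the trap
axis (see section \ref{sec:physical}). We measure $\rho$ in units of the
Thomas-Fermi radius and ${\bf k}$ in units of the central Fermi momentum.

The Fermi shell is the sphere $\rho^2+{\bf k}^2=1$ in five dimensions, with its
uniform measure normalized to one. The local Fermi momentum is
$r=\sqrt{1-\rho^2}$, and with ${\bf k}=r{\bf n}$ the measure is
$3r^2dr\,d{\bf n}/4\pi$. The interaction acts at fixed $\vec\rho$, and the
local density of states is proportional to $r$. The attraction on the shell is
therefore $g{\cal A}$, with
\[
{\cal A}=rA .
\]

To treat $K$ we decompose $\Delta$ into oscillator harmonics, as was done in
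Ref.~\cite{bdl}. The harmonic $\Delta_j$ varies as $e^{ij\omega_\rho t}$ along
classical trajectories. Since the Hamiltonian is quadratic, $\Delta_j$ connects
exactly those states for which $\xi_1-\xi_2=j\hbar\omega_\rho$. For a given pair
of oscillator levels the mean energy $(\xi_1+\xi_2)/2$ is a continuous
variable, because $k_z$ is. Integration of Eq.~(\ref{K}) over it gives
\begin{eqnarray}
{\cal L}_j&=&\ln\frac{\varepsilon_F}{T}+\psi\left(\frac12\right)
-{\rm Re}\,\psi\left(\frac12+\frac{ij\hbar\omega_\rho}{4\pi T}\right)+O(1)
\nonumber\\
&=&\ln\frac{\varepsilon_F}{\max(T,|j|\hbar\omega_\rho)}+O(1),
\label{Lj}
\end{eqnarray}
where $\psi$ is the digamma function. Harmonics with
$|j|\hbar\omega_\rho>\varepsilon_F$ carry no logarithm.

The remaining sum over levels is a Riemann sum for the integral over the Fermi
shell. Its step $\hbar\omega_\rho/\varepsilon_F=e^{-x/\lambda}$ vanishes in our
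limit. We take $\mu$ at a generic position between two levels, so that
threshold singularities play no role. The gap equation becomes
$\Delta=g{\cal A}\sum_j{\cal L}_j\Delta_j$. The terms $O(1)$ in Eq.~(\ref{Lj})
and the contributions from outside the shell are smaller by a factor $g$, and
affect only the prefactor of $T_c$.

Put $Y=\lambda\ln(\varepsilon_F/T)$ and suppose that $Y\geq x$. Then
$\lambda{\cal L}_0\to Y$. For every fixed $j\neq0$ we have
$\lambda{\cal L}_j\to x$, and $\lambda{\cal L}_j\leq x+o(1)$ uniformly in
$j\neq0$. Pointwise convergence bounds the top eigenvalue from below, and the
uniform inequality bounds it from above. We may thus pass to the limit:
\begin{equation}
\kappa\Delta={\cal A}\,G\Delta,\qquad G=x+(Y-x){\cal P}.
\label{red}
\end{equation}
Here ${\cal P}$ averages along trajectories. It is the orthogonal projector
onto functions of the constants of motion $k_z$ and $L_z$. The transition
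occurs when the top of the spectrum of $G^{1/2}{\cal A}G^{1/2}$ reaches
$\kappa$. If $Y<x$, one has $G=Y$ instead.

Equation (\ref{red}) contains two logarithms. Energies above
$\hbar\omega_\rho$ contribute to the pairing locally, while lower energies
contribute only through the orbit average. The same distinction underlies
intrashell $s$-wave pairing in traps \cite{bruun}. The return of a trajectory
to the paired region also restores superconductivity in high magnetic fields
\cite{lebed}.

\subsection{The critical temperature}

The top of the spectrum of ${\cal A}$ is $\kappa$, and it is approached by
functions concentrated near the axis. Hence $Y(x)=1$ for $x\geq1$. In general
$G\leq Y$, so $Y(x)\geq1$. At fixed $Y$ the operator $G$ increases with $x$, so
$Y(x)$ is non-increasing.

For $x<1$ the operator $\kappa-x{\cal A}$ is positive and invertible, and
\[
\kappa-{\cal A}G=(\kappa-x{\cal A})
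\left[1-(Y-x)\frac{{\cal A}}{\kappa-x{\cal A}}{\cal P}\right].
\]
The transition is at the smallest $Y$ for which the bracket is not invertible:
\begin{equation}
\frac1{Y(x)-x}=\max{\rm spec}\left({\cal P}\,
\frac{{\cal A}}{\kappa-x{\cal A}}\,{\cal P}\right).
\label{Yformula}
\end{equation}
We now evaluate this expression at both ends of the interval $0<x<1$.

\subsection{Tight confinement}

For $x\to0$, Eq.~(\ref{Yformula}) gives $Y(0^+)=\kappa/\Lambda$, where
$\Lambda$ is the top of the spectrum of ${\cal PAP}$. We shall show that
\begin{equation}
\frac16\leq\Lambda<\frac16+\frac1{4032}.
\label{Lambda}
\end{equation}
This yields Eq.~(\ref{r2}) and, by monotonicity, the upper bound in
Eq.~(\ref{r1}).

Let ${\cal P}_0$ project onto functions of $k\equiv k_z$ alone. The variable
$k$ has density $\frac34(1-k^2)$. At fixed $k>0$, the variable $r$ has density
$2r/(1-k^2)$ on $(k,1)$. For odd $f(k)$ and $k>0$, Eq.~(\ref{A0}) gives
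\[
{\cal A}f=\frac1{2r}\int_0^r\min(k,k')f(k')\,dk'.
\]
Averaging over $r$, we obtain
\[
(1-k^2){\cal P}_0{\cal A}f=\int_0^1k_<(1-k_>)f(k')\,dk',
\]
where $k_<$ and $k_>$ are the smaller and the larger of $k$ and $k'$. The
kernel is the Dirichlet Green function of $-d^2/dk^2$ on $(0,1)$. An
eigenfunction with eigenvalue $\Lambda_s$ thus obeys
$-\Lambda_s[(1-k^2)f]''=f$. This is the differentiated Legendre equation, with
solutions
\[
f=P_s'(k),\qquad\Lambda_s=\frac1{s(s+1)},\qquad s=2,4,\ldots
\]
The leading one is $f_0=\sqrt5\,k$, with eigenvalue $1/6$, and the next
eigenvalue is $1/20$. This proves the lower bound in Eq.~(\ref{Lambda}).

For the upper bound we must allow a dependence on $L_z$. Put $E=1-k^2$ and
\[
(u,v,\sigma)=\left(\rho^2-k_\perp^2,\;
2\vec\rho\cdot{\bf k}_\perp,\;2L_z\right)/E .
\]
At fixed $k$ this vector is uniformly distributed on the unit sphere. The
motion in the trap rotates it about the $\sigma$ axis. Turning ${\bf k}_\perp$
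at fixed $\vec\rho$ rotates it about the $u$ axis. Let $\Pi$ be the average
over the latter rotation, i.e. the projector onto $M=0$. The addition theorem
gives
\begin{equation}
{\cal P}P_j(u)=P_j(0)P_j(\sigma),\quad
\Pi P_j(\sigma)=P_j(0)P_j(u).
\label{add}
\end{equation}

The reflection $k\to-k$ commutes with ${\cal A}$ and ${\cal P}$. Antisymmetric
functions that are even in $k$ are orthogonal to $\phi$, so ${\cal A}\leq1/20$
on them. Those that are odd in $k$ are even in $\sigma$. Any such function
orthogonal to $f_0$ has the form $F=F_0(k)+F_1$, where $F_0\perp f_0$ and $F_1$
contains only $P_j(\sigma)$ with $j=2,4,\ldots$ By Eq.~(\ref{add}),
$\|\Pi F_1\|\leq\|F_1\|/2$.

For $M=0$ we have $0\leq{\cal A}\leq\kappa$, and for $M\neq0$ we have
${\cal A}\leq1/20$. The triangle inequality then gives
\[
\langle F,{\cal A}F\rangle\leq
\left(\frac{\|F_0\|}{\sqrt{20}}+\sqrt\kappa\,\|\Pi F_1\|\right)^2
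+\frac{\|(1-\Pi)F_1\|^2}{20}.
\]
At fixed $\|F_1\|$ the right-hand side is largest for
$\|\Pi F_1\|=\|F_1\|/2$. It is then a quadratic form in $\|F_0\|$ and
$\|F_1\|$, with diagonal entries $1/20$ and $\kappa/4+3/80$ and off-diagonal
entry $\sqrt{\kappa/80}$. Its larger eigenvalue is $0.123$, and so
\begin{equation}
\langle F,{\cal A}F\rangle\leq\|F\|^2/8 .
\label{perp}
\end{equation}

It remains to bound the coupling
$\delta=\|({\cal P}-{\cal P}_0){\cal A}f_0\|$ between $f_0$ and $F$. We have
${\cal A}k=kr/4-k^3/(12r)$. For $k>0$ write $r^2=c^2(1-2tu+t^2)$, with
$c=(1+k)/2$ and $t=(1-k)/(1+k)$. The generating function of the Legendre
polynomials gives
\[
\frac cr=\sum_jt^jP_j(u),\quad
\frac rc=\sum_j\left[\frac{t^{j+2}}{2j+3}-\frac{t^j}{2j-1}\right]P_j(u).
\]
Therefore ${\cal A}k=\sum_ja_jP_j(u)$, where
\[
a_j=-\frac{kt^j}{4}\left[\frac{c}{2j-1}-\frac{ct^2}{2j+3}
+\frac{k^2}{3c}\right].
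\]
As a check, $a_0=k/6$. For $j\geq2$ the bracket lies between $0$ and
$(c+k^2/c)/3\leq(1+k)^2/6$, so that $|a_j|\leq k(1-k)^2/24$.

Wallis' inequality $P_j(0)^2<4/[\pi(2j+1)]$ implies
$\sum_{j\geq2}P_j(0)^2/(2j+1)<1/10$. With Eq.~(\ref{add}) we find
\[
\delta^2<\frac1{10}\cdot\frac5{576}\cdot\frac32
\int_0^1(1-k^2)k^2(1-k)^4dk=\frac1{96768}.
\]
By Eq.~(\ref{perp}), the expectation value of ${\cal A}$ in $\beta f_0+F$ is at
most
\[
\frac{\beta^2}6+2\delta|\beta|\,\|F\|+\frac{\|F\|^2}8
\leq\left(\frac16+24\delta^2\right)\beta^2+\frac{\|F\|^2}6 .
\]
This completes the proof of Eq.~(\ref{Lambda}).

In a tight waveguide the critical temperature is thus
\begin{equation}
T_c\sim\varepsilon_F\exp\left(-\frac{\varepsilon_F}{\pi n_0d^2}\right),
\label{tight}
\end{equation}
with the exponent correct to $0.2\%$. It no longer depends on $\omega_\rho$.
The pairs fill the whole cross-section, and the orbit-averaged gap is nearly
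proportional to $k_z$.

\subsection{Onset of the suppression}

We now let $\epsilon=1-x\to0^+$. On functions $\phi(n_z)D(\rho)$ the operator
${\cal A}/(\kappa-x{\cal A})$ is multiplication by
\[
W(\rho)=\frac r{1-xr}\leq\frac1{\epsilon+x\rho^2/2}.
\]
On their orthogonal complement its norm is less than one, by Eq.~(\ref{gap}).
The function $W$ is also bounded uniformly in $x$ for $\rho>1/2$. Hence
\begin{equation}
\frac1{Y-x}=\|W^{1/2}BW^{1/2}\|+O(1),
\label{WBW}
\end{equation}
where $B$ acts on radial functions in $\rho<1/2$ and has the quadratic form
$\|{\cal P}\phi D\|^2$. The norm on these functions is
$\|\phi D\|^2=3\int r\rho\,d\rho\,D^2$.

The kernel of $B$ can be written down exactly. Trajectories are distributed as
$\frac34dk\,dL_z$. A trajectory spends in $d\rho$ the fraction of time
\[
\frac2\pi\frac{\rho\,d\rho}{\sqrt{L_\rho^2-L_z^2}},\qquad
L_\rho=\rho\sqrt{r^2-k^2}.
\]
Squaring the time average and integrating over $L_z$, we obtain
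\begin{eqnarray}
\|{\cal P}\phi D\|^2&=&\frac3{\pi^2}\int\rho\,d\rho\,\rho'd\rho'\,
D(\rho)D(\rho')\nonumber\\
&&\times\int dk\,\phi(k/r)\phi(k/r')\,I(L_\rho,L_{\rho'}),
\label{Bker}
\end{eqnarray}
where $|k|<\min(r,r')$ and
\begin{eqnarray*}
I(a,b)&=&\int_{|L|<\min(a,b)}\frac{dL}{\sqrt{(a^2-L^2)(b^2-L^2)}}\\
&=&\frac12\int_0^{2\pi}\frac{d\chi}{\sqrt{a^2+b^2-2ab\cos\chi}} .
\end{eqnarray*}
Both expressions equal $2/\max(a,b)$ times the same complete elliptic
integral. The second one is the Coulomb interaction between two concentric
rings.

For $\rho,\rho'\to0$ at fixed ratio, the integral over $k$ in
Eq.~(\ref{Bker}) approaches
\[
I(\rho,\rho')\int_{-1}^1\frac{1-\cos\pi k}{\sqrt{1-k^2}}\,dk
=\pi b_0\,I(\rho,\rho'),
\]
with $b_0=1-J_0(\pi)=1.3042$. Near the axis $B$ is therefore the convolution
with $b_0/(2\pi|\vec\rho-\vec\rho\,'|)$. In Fourier space this is
multiplication by $b_0/p$, where ${\bf p}$ is conjugate to $\vec\rho$.

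To justify the limit, note that for $a>b$ the function $I(a,b)$ lies between
constant multiples of $a^{-1}\{1+\ln[a^2/(a^2-b^2)]\}$. Also,
\[
L_\rho^2-L_{\rho'}^2=(\rho^2-\rho'^2)(r^2-\rho'^2-k^2).
\]
For $\rho'<\rho<1/2$ the ratio $I(L_\rho,L_{\rho'})/I(\rho,\rho')$ is thus at
most a constant times
\[
\left(1+\left|\ln|r^2-\rho'^2-k^2|\right|\right)\Big/\sqrt{r^2-k^2},
\]
which is uniformly integrable in $k$.

We now rescale $\rho\to\sqrt\epsilon\,\rho$. The kernel of
$\sqrt\epsilon\,W^{1/2}BW^{1/2}$ is dominated by a constant times
$I(\rho,\rho')/\sqrt{(1+\rho^2)(1+\rho'^2)}$, which is square integrable with
the measure $\rho\,d\rho\,\rho'd\rho'$. By dominated convergence the operator
tends in Hilbert-Schmidt norm to
\[
b_0\,(1+\rho^2/2)^{-1/2}\,p^{-1}\,(1+\rho^2/2)^{-1/2}.
\]
The norm of this operator is $b_0/Z$, where $Z$ is the charge for which
\[
\frac{\rho^2}2-\frac Zp=-\frac12\nabla_p^2-\frac Zp
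\]
has ground-state energy $-1$. This is the two-dimensional hydrogen atom in
momentum space. Its ground state $e^{-2Zp}$ has energy $-2Z^2$ \cite{hydrogen},
so $Z=1/\sqrt2$. Equation (\ref{WBW}) then gives
$Y-x\simeq\sqrt{\epsilon/2}/b_0$, which is Eq.~(\ref{r3}).

In physical variables, for
$1\ll\ln(\hbar\omega_\rho/T_0)\ll1/\lambda$ and with the limit $\lambda\to0$
taken first,
\begin{equation}
\ln\frac{T_0}{T_c}\simeq0.542
\left[\frac1\lambda\ln\frac{\hbar\omega_\rho}{T_0}\right]^{1/2}.
\label{onset}
\end{equation}
The Fourier transform of the hydrogen state gives the order parameter,
\[
\Delta\propto\sin\left(\frac\pi2n_z\right)(\rho^2+2\epsilon)^{-3/2}.
\]
It has an algebraic tail, in contrast to the Gaussian profile in a shallow
trap \cite{bdl}.

\section{Critical aspect ratio and particle number}
\label{sec:aspect}

We now switch on the axial confinement, with
$y=\lambda\ln(\varepsilon_F/\hbar\omega_z)>x$. The harmonics of $\Delta$
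acquire a second index $j_z$, and the energy mismatch in Eq.~(\ref{Lj}) becomes
$\hbar|j\omega_\rho+j_z\omega_z|$. Resonances between its two terms require
$|j_z|$ of at least the order $l^2$, which is exponentially large. Such
harmonics oscillate rapidly over the local Fermi sphere, and they decouple
because $A$ is a Hilbert-Schmidt operator.

A function that is odd in $k_z$ has zero average over the axial motion, so it
has no harmonic with $j_z=0$. Its second logarithm is cut off at
$\max(T,\hbar\omega_z)$. Hence Eq.~(\ref{red}) holds at each axial position,
with $Y$ replaced by $\min(Y,y)$. The only other change is that ${\cal A}$ is
multiplied by the ratio of the Fermi momentum on the axis to its value at
$z=0$. This ratio is largest in the center, and so pairing occurs for $y>Y(x)$
and is absent for $y<Y(x)$.

Since $y-x=2\lambda\ln l$, the critical aspect ratio for $x<1$ is
\begin{equation}
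\ln l_c\simeq\frac{Y(x)-x}{2\lambda}.
\label{lc}
\end{equation}
It is finite for every radial frequency. The corresponding particle number,
$N=\varepsilon_F^3/(6\hbar^3\omega_\rho^2\omega_z)$, obeys
\begin{equation}
\ln N_c\simeq\frac{2x+Y(x)}{\lambda}.
\label{Nc}
\end{equation}

Order parameters that are even in $k_z$ do not compete. For them
${\cal A}\leq1/20$, and no logarithm can exceed $\ln N$, the value set by the
mean level spacing. They would need $\lambda\ln N\geq20\kappa>4$, whereas
Eq.~(\ref{Nc}) never exceeds $2+12/\pi^2<3.3$.

A trap of fixed shape corresponds to $x=y=1$ and needs
$N_c^{(0)}\sim e^{3/\lambda}$ particles. For $x\to0$, Eq.~(\ref{Nc}) gives
instead
\begin{equation}
N_c\sim\left[N_c^{(0)}\right]^{4/\pi^2},
\end{equation}
with the power $4/\pi^2\simeq0.405$ correct to $0.2\%$.

By Eq.~(\ref{r3}), the function $2x+Y(x)$ first rises above $3$ when $x$ drops
below $1$, and only later falls. A moderate elongation is thus unfavorable, in
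agreement with the optimal aspect ratio of order unity found for shallow traps
\cite{source,bdl}. As far as the required particle number is concerned, that
optimum is only a local one.

\section{Validity and physical realizations}
\label{sec:physical}

The passage to Eq.~(\ref{red}), and its extension in section \ref{sec:aspect},
is a weak-coupling expansion of the BCS equation with logarithmic accuracy. We
do not claim a limit theorem for the many-body Hamiltonian. The bounds and
asymptotics obtained from Eq.~(\ref{red}) involve no further approximation.

The Hartree-Fock fields and the induced interaction \cite{bulk,gmb} change the
coupling by a relative amount $O(\lambda)$. They contribute only to the
prefactor of $T_c$, which we have not calculated. The mean field conserves
$k_z$ and $L_z$, but it makes the elliptic trajectories precess at a rate of
order $\lambda\omega_\rho$. Order parameters that are not axially symmetric
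therefore gain only $\ln(1/\lambda)$ from the orbit average, which justifies
leaving them out. Including them could in any case only raise $T_c$, so the
upper bound in Eq.~(\ref{r1}) does not depend on this point.

For $x>0$ the number of occupied transverse modes is exponentially large.
One-dimensional fluctuation effects are suppressed by this number, and $T_c$
marks a sharp onset of pairing. An infinitely long guide has, of course, no
true long-range order. Guides with only a few modes are outside the scope of
Eq.~(\ref{main}).

The natural realization is a gas of polar molecules in a focused laser beam,
polarized along the beam. The protection against radial confinement does not
require a harmonic profile, because $k_z$ is conserved in any straight guide.
The trial function $\Delta=k_z$ has the expectation value
$\frac15\int r^4d^2\rho\,/\int r^3d^2\rho$. For a many-mode guide with density
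profile $n(\vec\rho\,)$ and peak density $n_0$, this gives the effective
coupling
\[
\lambda_{\rm eff}\geq\lambda\,\frac{\pi^2}{10}\,
\frac{\int n^{4/3}d^2\rho}{n_0^{1/3}\int n\,d^2\rho}.
\]
The right-hand side is $\pi^2\lambda/12$ for the harmonic guide, and
$0.987\lambda$ for a flat-bottomed one.

\section{Conclusions}
\label{sec:conclusions}

We have extended the theory of BCS pairing in trapped dipolar gases from
shallow traps to radial frequencies far above the critical temperature. Radial
confinement never destroys the pairing. It first suppresses $T_c$ according to
Eq.~(\ref{onset}), and the suppression then saturates at Eq.~(\ref{tight}). The
same function $Y(x)$ determines the critical aspect ratio, and shows that
strongly elongated traps need exponentially fewer particles than nearly
spherical ones. At intermediate $x$ we have the exact characterization
(\ref{Yformula}) and the bounds (\ref{r1}), but no closed form. The prefactor
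of $T_c$ in a tight guide remains to be calculated.

\begin{references}
\bibitem{exp} L. De Marco {\it et al.}, Science {\bf 363}, 853 (2019);
A. Schindewolf {\it et al.}, Nature {\bf 607}, 677 (2022).
\bibitem{review} M. A. Baranov, M. Dalmonte, G. Pupillo, and P. Zoller, Chem.
Rev. {\bf 112}, 5012 (2012).
\bibitem{shi} T. Shi, arXiv:2609.07744.
\bibitem{bulk} M. A. Baranov, M. S. Mar'enko, V. S. Rychkov, and G. V.
Shlyapnikov, Phys. Rev. A {\bf 66}, 013606 (2002).
\bibitem{zhao} C. Zhao {\it et al.}, Phys. Rev. A {\bf 81}, 063642 (2010);
I. Corro and A. M. Martin, arXiv:1602.05634.
\bibitem{layer} G. M. Bruun and E. Taylor, Phys. Rev. Lett. {\bf 101}, 245301
(2008); L. M. Sieberer and M. A. Baranov, arXiv:1110.3679.
\bibitem{source} M. Baranov, \L. Dobrek, K. G\'oral, L. Santos, and
M. Lewenstein, Phys. Scr. {\bf T102}, 74 (2002).
\bibitem{bdl} M. A. Baranov, \L. Dobrek, and M. Lewenstein, Phys. Rev. Lett.
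{\bf 92}, 250403 (2004); arXiv:cond-mat/0409150.
\bibitem{anderson} P. W. Anderson, J. Phys. Chem. Solids {\bf 11}, 26 (1959).
\bibitem{fomin} I. A. Fomin, JETP {\bf 127}, 933 (2018).
\bibitem{bruun} G. M. Bruun and H. Heiselberg, Phys. Rev. A {\bf 65}, 053407
(2002).
\bibitem{lebed} A. G. Lebed, JETP Lett. {\bf 44}, 114 (1986).
\bibitem{hydrogen} B. Zaslow and M. E. Zandler, Am. J. Phys. {\bf 35}, 1118
(1967).
\bibitem{gmb} L. P. Gor'kov and T. K. Melik-Barkhudarov, Sov. Phys. JETP
{\bf 13}, 1018 (1961).
\end{references}

\end{document}
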